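\documentclass[runningheads,a4]{llncs}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,hmargin=1.3in,vmargin=1.2in]{geometry}
\def\etal{et~al.}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\mainmatter

\title{Flip Graphs of Bounded Degree Triangulations Have Linear Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Flip Graphs of Bounded Degree Triangulations Have Linear Diameter}
\institute{}
\maketitle

\begin{abstract}\noindent
Consider the triangulations of a convex $n$-gon with maximum vertex degree at most $k$. Aichholzer \etal\ showed that for $k\ge7$ their flip graph is connected and has diameter $O(n^2)$, and asked for a better bound. We prove that the diameter is $\Theta(n)$ for every $k\ge 7$, with constants independent of $k$. More precisely, any two triangulations are joined by $O(n)$ flips during which no vertex exceeds the maximum of $7$, its initial degree, and its final degree.

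We also bound the leading constant. The diameter is at most $(3+O(k^{-1/2}))\,n$, and for every fixed $k\ge 7$ it is at least $(7/3-o(1))\,n$. Thus no constant degree bound, however large, brings the diameter close to the value $2n-10$ of the unrestricted flip graph.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S$ be a set of $n$ points in convex position. Every diagonal of a triangulation of $S$ lies in a quadrilateral formed by two triangles, and a \emph{flip} exchanges it for the second diagonal of this quadrilateral. The triangulations and the flips between them form the \emph{flip graph} of $S$. This is the graph of the associahedron, and also the rotation graph of binary trees.

Sleator, Tarjan, and Thurston~\cite{STT} proved that the diameter of the flip graph is at most $2n-10$ for $n>12$, with equality for large $n$. Dehornoy~\cite{Deh} obtained a lower bound of $2n-O(\sqrt n)$ by combinatorial means, and Pournin~\cite{Pou} proved equality for all $n>12$. Dorfer~\cite{Dor} recently showed that the distance problem for two given triangulations is NP-complete.

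The linear upper bound is obtained by routing through a triangulation in which one vertex is adjacent to all others. This route is closed when degrees are bounded. Let ${\cal F}_k(S)$ be the subgraph of the flip graph induced by the triangulations of maximum degree at most $k$, where convex hull edges count towards the degree. Aichholzer, Hackl, Orden, Ramos, Rote, Schulz, and Speckmann~\cite{AHO} showed that ${\cal F}_k(S)$ can be disconnected for $4\le k\le 6$, and that for $k\ge7$ it is connected with diameter $O(n^2)$. They also showed that $O(n\log n)$ flips suffice if intermediate triangulations may have degree $k+4$. They asked whether the quadratic bound can be improved, and suggested $O(n\log n)$ as a target. We are not aware of any later improvement of either bound.

\smallskip\noindent{\bf Results.}
In Section~\ref{sec:linear} we prove that $\diam{\cal F}_k(S)=\Theta(n)$ for all $k\ge7$. This improves both bounds of~\cite{AHO}, and both the order of growth and the range of $k$ are best possible. The result even holds if each vertex has its own degree bound, as long as these bounds are at least $7$. In Section~\ref{sec:large} we use this stronger form to show that the diameter is at most $(3+O(k^{-1/2}))\,n$. One might expect the factor to tend to $2$ as $k$ grows. In Section~\ref{sec:lower} we disprove this: for every fixed $k\ge7$, two zigzag triangulations can be at distance $(7/3-o(1))\,n$.

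The proofs are self-contained, but several ideas have earlier sources. Zigzags, their inversion, and the merging of two zigzags at a triangle with spare degree come from~\cite{AHO}. The hierarchy in Subsection~\ref{subsec:hier} is in the spirit of finger search trees~\cite{GMPR}. Flipping to a fan is the method of~\cite{STT}, which we apply locally. Combinatorial lower bounds for zigzags appear in~\cite{Deh,Pou}. Our direct segments and their conflicts are analogous to the direct flips and conflict graphs that Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber~\cite{BKUV} introduced for non-crossing spanning trees.

\section{Flipping with a linear number of flips}\label{sec:linear}

\noindent{\bfseries Definitions and notation.}
We label the points $0,\dots,n-1$ along the convex hull. A \emph{polygon} is an increasing sequence $P=(p_0,\dots,p_m)$ of points, and $p_0p_m$ is its \emph{base}. We allow $m=1$, in which case the triangulation of $P$ is empty. We write $[a,c]$ for the polygon $(a,a+1,\dots,c)$. A triangle $abc$ with $a<b<c$ has \emph{apex} $b$.

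The \emph{load} of a vertex is the number of triangles incident to it, that is, its degree minus one. Its load \emph{in $P$} counts only the triangles inside $P$. A flip is \emph{safe} if afterwards both endpoints of the new diagonal have load at most~$6$.

\begin{theorem}\label{thm:linear}
Let $S$ be a set of $n$ points in convex position. Any two triangulations $T,T'$ of $S$ are connected by $O(n)$ flips such that every vertex $v$ has degree at most $\max\{7,\deg_T(v),\deg_{T'}(v)\}$ throughout. In particular, $\diam{\cal F}_k(S)=\Theta(n)$ for every $k\ge7$. The implied constants are absolute.
\end{theorem}

\noindent{\bfseries Proof Outline.}
We transform every triangulation into a canonical one by $O(n)$ safe flips. The canonical triangulation consists of vertex-disjoint chords, and the cells between them are filled with zigzags. In Subsections~\ref{subsec:forks} and~\ref{subsec:chords} we show how to insert a chord, delete a chord, or join two such structures, at a cost that depends only on the size of one cell. In Subsection~\ref{subsec:hier} we assign a set of chords to every interval $[a,c]$, in such a way that joining two intervals usually affects only a small cell. In Subsection~\ref{subsec:sweep} we process the given triangulation from its ears to the edge $(0,n-1)$.

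\subsection{Moving the apex of a fork}\label{subsec:forks}

The \emph{rungs} of $P=(p_0,\dots,p_m)$ are its diagonals of the form $p_ip_{m-i}$. They cut $P$ into quadrilaterals and at most one triangle. A \emph{ladder} is a triangulation of $P$ that contains all rungs. In a ladder, $p_0$ and $p_m$ have load at most $2$, and all other vertices have load at most $4$. Any two ladders of $P$ are connected through ladders, by one flip in each quadrilateral in which they differ.

The two \emph{zigzags} $L$ and $R$ are the ladders that are empty for $m=1$ and otherwise satisfy
\begin{align*}
L(p_0,\dots,p_m)&=\{p_0p_1p_m\}\cup R(p_1,\dots,p_m),\\
R(p_0,\dots,p_m)&=\{p_0p_{m-1}p_m\}\cup L(p_0,\dots,p_{m-1}).
\end{align*}
In $L$ the vertex $p_0$ has load at most $1$, and in $R$ the vertex $p_m$ has load at most $1$.

For $0<j<m$, the \emph{fork} $F(p_j;X,Y)$ consists of the triangle $p_0p_jp_m$, a ladder $X$ of $(p_0,\dots,p_j)$, and a ladder $Y$ of $(p_j,\dots,p_m)$. We call $X$ and $Y$ its \emph{arms}. The fork is \emph{light} if $p_j$ has load at most $4$ in $P$. In a light fork, $p_0$ and $p_m$ have load at most $3$, and all other vertices have load at most $4$. The forks $F(p_j;L,L)$, $F(p_j;R,R)$, and $F(p_j;R,L)$ are light, and so is $L(P)=F(p_1;R,R)$.

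\begin{lemma}\label{lem:fork}
Any two light forks of $(p_0,\dots,p_m)$ are connected by $O(m^2)$ flips that pass only through light forks.
\end{lemma}
\begin{proof}
In a light fork with apex $p_j$, one arm contributes at most $1$ to the load of $p_j$. We first turn the other arm into the zigzag that contributes at most $1$, and then do the same with the first arm. This reaches $F(p_j;R,L)$ with $O(m)$ flips, and the load of $p_j$ stays at most $1+1+2$. Hence all light forks with the same apex are connected by $O(m)$ flips through light forks. For $j\ge2$, flipping $p_0p_j$ in $F(p_j;R,R)$ gives $F(p_{j-1};L,L)$, by the recursive definition of the zigzags. So we can move the apex by one position with $O(m)$ flips.\qed
\end{proof}

\subsection{Inserting chords and merging}\label{subsec:chords}

A \emph{chord system} on $[a,c]$ is a set $M$ of pairwise non-crossing and vertex-disjoint diagonals, called \emph{chords}, with all endpoints in $[a+2,c-2]$. A vertex is \emph{free} if it is not the endpoint of a chord. The chords cut $[a,c]$ into polygons, called \emph{cells}. The cell with base $ac$ is the \emph{top cell}. An \emph{$M$-triangulation} of $[a,c]$ contains $M$ and is a ladder in every cell.

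An endpoint of a chord lies on the base of one cell and off the base of a second cell. Hence every vertex strictly between $a$ and $c$ has load at most $2+4=6$ in an $M$-triangulation. This remains true if we retriangulate one cell, as long as the loads in that cell respect the following \emph{budgets}: $2$ on its base, $6$ at the free vertices off its base, and $4$ elsewhere.

\begin{lemma}\label{lem:toggle}
Let $M$ and $M'=M\cup\{e\}$ be chord systems on $[a,c]$, and let the cell of $M$ that contains $e$ have $\mu$ vertices. Then $O(\mu^2)$ safe flips transform any $M$-triangulation into an $M'$-triangulation, and any $M'$-triangulation into an $M$-triangulation. No triangle at $a$ or $c$ is changed.
\end{lemma}
\begin{proof}
Let the cell be $(p_0,\dots,p_m)$ and let $e=p_xp_y$. Then $0<x<y<m$, and $p_x$ is free with respect to $M$. By mirror symmetry we may assume that $w:=m-x\ge y$. If $w=y$, then $e$ is a rung, and the $M$-triangulations are exactly the $M'$-triangulations.

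Let $w>y$. With at most one flip we give the quadrilateral $p_{x-1}p_xp_wp_{w+1}$ the diagonal $p_xp_{w+1}$. It now contributes $2$ to the load of $p_x$ and $1$ to that of $p_w$. We turn the ladder of $(p_x,\dots,p_w)$ into $L$, and then into $F(p_y;R,R)$ by Lemma~\ref{lem:fork}. In the cell, $p_x$ has load at most $2+3$ and $p_w$ has load at most $1+3$, so all budgets are respected. The left arm of the fork is a ladder with base $e$. The triangle $p_xp_yp_w$ and the right arm form $L(p_x,p_y,p_{y+1},\dots,p_w)$, and together with the quadrilaterals above $p_xp_w$ they form a ladder of $(p_0,\dots,p_x,p_y,\dots,p_m)$. We have reached an $M'$-triangulation.

To delete $e$, we first flip in the quadrilaterals of the two cells at $e$ until we have a triangulation of the form just obtained. Then we reverse the sequence.

Only the top cell contains $a$ and $c$. It also contains $a+1$ and $c-1$, so there $x\ge2$ and $y\le m-2$. Thus the quadrilateral $p_0p_1p_{m-1}p_m$ is left unchanged in both directions.\qed
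\end{proof}

Let $a<b<c$, and let $M_1$ and $M_2$ be chord systems on $[a,b]$ and $[b,c]$. Then $M_1\cup M_2$ is a chord system on $[a,c]$ in which $b$ is free. We say that $[a,c]$ is \emph{prepared} with $M_1,M_2$ if its triangulation consists of
\begin{itemize}
\item the triangle $abc$,
\item an $M_1$-triangulation of $[a,b]$ in which $a$ has load at most $1$, and
\item an $M_2$-triangulation of $[b,c]$ in which $c$ has load at most $1$.
\end{itemize}
In this case $a$ and $c$ have load at most $2$ in $[a,c]$, and $b$ has load at most $5$.

\begin{lemma}\label{lem:merge}
Let $[a,c]$ be prepared with $M_1,M_2$, and let the top cell of $M=M_1\cup M_2$ have $\mu$ vertices. With $O(\mu^2)$ flips we can reach an $M$-triangulation in which $a$ has load $1$. During these flips the load of $a$ never increases, the load of $c$ in $[a,c]$ is at most $3$, and all vertices in between have load at most $6$. The same holds with $a$ and $c$ exchanged.
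\end{lemma}
\begin{proof}
The top cell $(p_0,\dots,p_m)$ is triangulated as a fork with apex $p_j=b$. Its arms agree with $L$ at $a$ and with $R$ at $c$, so we can reach $F(p_j;L,R)$ without changing a triangle at $a$ or $c$. If $j=1$, this is the ladder $L$ and we are done.

Otherwise we flip $p_0p_j$. This gives the triangle $p_0p_1p_m$ and the light fork $F(p_j;R,R)$ of $(p_1,\dots,p_m)$. The load of $a$ drops to $1$, and the load of $c$ in $[a,c]$ is at most $3$. If $j=m-1$, the result is a ladder. If $j<m-1$, we also flip $p_jp_m$. We obtain the triangles $p_0p_1p_m$ and $p_1p_{m-1}p_m$ and the light fork $F(p_j;R,L)$ of $(p_1,\dots,p_{m-1})$. By Lemma~\ref{lem:fork} we turn this fork into $L$, which makes the top cell a ladder.

In the top cell, only $b$ and $p_1=a+1$ can have load above $4$. Both are free, and their loads are at most $5$.\qed
\end{proof}

\subsection{Building a hierarchy of chords}\label{subsec:hier}

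Let $\ell_j=2\cdot20^j$ for $j\ge0$. A \emph{$j$-block} is an interval $[x\ell_j,(x+1)\ell_j]$ with integer $x$. For an interval $I=[a,c]$, let $I_j$ be the union of the $j$-blocks contained in $I$. The set $M(I)$ contains the following chords of \emph{level} $j$, for every $j\ge1$ with $I_j\neq\emptyset$:
\begin{itemize}
\item the \emph{outer chord} $(u+\ell_{j-1},\,v-\ell_{j-1})$, where $I_j=[u,v]$;
\item the \emph{inner chord} $(u'+2\ell_{j-1},\,v'-2\ell_{j-1})$ of every $j$-block $[u',v']\subseteq I$.
\end{itemize}
A chord \emph{covers} the vertices strictly between its endpoints, and it covers another chord if it covers both endpoints of that chord.

\begin{lemma}\label{lem:system}
The set $M(I)$ is a chord system on $I$. An outer chord of level $j$ is covered only by outer chords of level less than $j$.
\end{lemma}
\begin{proof}
The endpoints of level $j$ are multiples of $\ell_{j-1}$ but not of $\ell_j$, and they are distinct from each other. Hence the chords are vertex-disjoint. Their endpoints have distance at least $\ell_0=2$ from $a$ and $c$. The inner chords of level $j$ span disjoint intervals and are covered by the outer chord of level $j$. Now let $i<j$. An inner chord of level $i$ lies in the interior of an $i$-block, and this interior contains no endpoint of level $j$. The outer chord of level $i$ covers all chords of level $j$, since $I_j\subseteq I_i$ and $\ell_{j-1}>\ell_{i-1}$. Both claims follow.\qed
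\end{proof}

Consider a triangle $abc$, and let $I=[a,c]$, $I'=[a,b]$, and $I''=[b,c]$. The triangle \emph{touches} level $j\ge1$ if some $j$-block in $I$ has $b$ in its interior, or if both $I'$ and $I''$ contain a $j$-block. Otherwise one of $I'_j,I''_j$ equals $I_j$ and the other is empty, so $M(I')\cup M(I'')$ and $M(I)$ have the same chords of level $j$. The \emph{height} of the triangle is the largest level it touches, or $0$ if there is none.

\begin{lemma}\label{lem:update}
Let $abc$ have height $h$. Then the top cell of $M(I')\cup M(I'')$ has $O(4^h)$ vertices. Moreover, $O(h\,16^h)$ safe flips transform any $(M(I')\cup M(I''))$-triangulation of $I$ into an $M(I)$-triangulation, without changing a triangle at $a$ or $c$.
\end{lemma}
\begin{proof}
Let $M^-=M(I')\cup M(I'')$. Let $M_0\subseteq M^-$ consist of all its inner chords and all its chords of level greater than $h$. Then $M_0\subseteq M(I)$. We delete the chords of $M^-\setminus M_0$ one by one, and then insert those of $M(I)\setminus M_0$. These are at most $4h$ chords. Each has level at most $h$, and is either an outer chord or the inner chord of a block with $b$ in its interior.

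None of them is covered by a chord of $M_0$. For the outer chords this follows from Lemma~\ref{lem:system}. Suppose that $f\in M_0$ covers the inner chord of a $j$-block with $b$ in its interior, where $j\le h$. Then $f$ has level greater than $j$, so its endpoints are multiples of $\ell_j$ and it spans the whole block. But no chord of $M^-$ covers $b$.

So all changes take place within the top cell of $M_0$. By Lemma~\ref{lem:toggle} it remains to show that only $O(4^h)$ vertices of $I$ are not covered by $M_0$. A $j$-block in $I'$ or $I''$ has at most $3\cdot4^j$ uncovered vertices. Indeed, a $0$-block has three vertices, and for $j\ge1$ the inner chord leaves only four $(j-1)$-blocks exposed.

If $I_{h+1}$ is nonempty, it lies in $I'$ or in $I''$. Its outer chord belongs to $M_0$ and leaves only two of its $h$-blocks exposed. Cutting the rest of $I$ at $b$ gives at most three intervals. Each lies in $I'$ or $I''$ and contains no $(h+1)$-block. Such an interval consists of at most $40$ blocks of each level $0,\dots,h$ and $O(1)$ further vertices. In total $O(4^h)$ vertices are uncovered.\qed
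\end{proof}

\begin{lemma}\label{lem:count}
In any triangulation of $S$, at most $2n/\ell_j$ triangles touch level $j$.
\end{lemma}
\begin{proof}
Identify each triangle $abc$ with the interval $[a,c]$. These intervals form a binary tree under inclusion. There are at most $n/\ell_j$ blocks of level $j$. If such a block lies in $[a,c]$ and has $b$ in its interior, then $[a,c]$ is the smallest node that contains it. This happens once per block. The nodes that contain a $j$-block form a subtree with at most $n/\ell_j$ leaves, so fewer than $n/\ell_j$ of them have two children in this subtree.\qed
\end{proof}

\subsection{Sweeping the triangulation}\label{subsec:sweep}

\begin{proof}[of Theorem~\ref{thm:linear}]
Suppose that $[a,c]$ is prepared with $M([a,b]),M([b,c])$. To \emph{finish} $[a,c]$ \emph{in favor of $a$} means to apply Lemma~\ref{lem:merge} and then Lemma~\ref{lem:update}. The result is an $M([a,c])$-triangulation in which $a$ has load $1$. If $abc$ has height $h$, this takes $O((h+1)16^h)$ flips. Finishing in favor of $c$ is symmetric.

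We show by induction on $c-a$ that for every triangle $abc$ of $T$, the polygon $[a,c]$ can be prepared with $M([a,b]),M([b,c])$ by safe flips inside $[a,c]$ that never increase the loads of $a$ and $c$. First we prepare $[a,b]$ and $[b,c]$ by induction, skipping a polygon that is a single edge. Now $b$ has load at most $2+1+2=5$, whatever its load was in $T$.

We finish $[a,b]$ in favor of $a$. Meanwhile the load of $b$ is at most $3+1+2=6$, and at the end it is again at most $5$. Then we finish $[b,c]$ in favor of $c$ in the same way. All these flips are safe, they do not increase the loads of $a$ and $c$, and they leave $[a,c]$ prepared.

Once $[0,n-1]$ is prepared, we finish it as well. This is safe, since there are no triangles outside. With $O(n)$ further safe flips we turn the ladder in every cell into $L$. The resulting triangulation depends only on $n$. Every triangle of $T$ accounts for one finishing step, so by Lemma~\ref{lem:count} the number of flips is
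\[
O\Big(n+\sum_{h\ge1}\frac{n}{20^h}\,(h+1)\,16^h\Big)=O(n).
\]
Along a sequence of safe flips from $T$, the degree of $v$ is at most $\max\{7,\deg_T(v)\}$. We append the reversed sequence for $T'$ and obtain the first claim.

For the lower bound, let $Z_c$ consist of the hull edges and all diagonals $xy$ with $x+y\equiv c$ or $c+1\pmod n$. This is a zigzag triangulation of maximum degree at most $4$. For $n\ge4$, the triangulations $Z_0$ and $Z_2$ share no diagonal, so their distance is at least $n-3$.\qed
\end{proof}

\section{Flipping with large degree bounds}\label{sec:large}

The constant in Theorem~\ref{thm:linear} is large. If $k$ is large, however, we need that theorem only for a small fraction of the vertices.

\begin{theorem}\label{thm:three}
Let $S$ be a set of $n$ points in convex position and let $k\ge7$. Then $\diam{\cal F}_k(S)\le(3+O(k^{-1/2}))\,n$.
\end{theorem}

For $k<17$ this follows from Theorem~\ref{thm:linear}, and for $k\ge n$ from~\cite{STT}. In the rest of this section we assume $17\le k<n$.

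\subsection{Creating slack}

\begin{lemma}\label{lem:slack}
Every triangulation in ${\cal F}_k(S)$ can be flipped to one of maximum degree at most $k-1$ by $O(n/k)$ flips in ${\cal F}_k(S)$.
\end{lemma}
\begin{proof}
Say that the triangle $abc$ is \emph{owned} by $a$ if $a$ has a neighbor greater than $c$, and by $c$ if $c$ has a neighbor smaller than $a$. As edges do not cross, a triangle has at most one owner. Every vertex other than $0$ and $n-1$ is the apex of exactly one triangle $abc$, and we call $c-a$ its \emph{span}. The vertices $0$ and $n-1$ have infinite span.

There are $O(n/k)$ vertices of degree at least $k-1$. Such a vertex $v$ has at least eight neighbors on one side. Say that $w_1<w_2<\cdots$ are its neighbors greater than $v$; the other case is symmetric. Then $v$ owns the triangles $vw_iw_{i+1}$ for $1\le i\le6$. We flip $vw_2$ and $vw_5$. This lowers the degree of $v$ by two and raises the degrees of $w_1,w_3,w_4,w_6$ by one.

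The flips for $v$ use only triangles owned by $v$, and raise only apexes of such triangles. So flips for different vertices do not interfere, and each vertex is raised at most once. A vertex raised by $v$ has smaller span than $v$. If we treat the vertices in order of increasing span, every vertex has degree at most $k-2$ just before it is raised.\qed
\end{proof}

\subsection{Turning intervals into fans}

Let $T$ and $T'$ have maximum degree at most $k-1$, and let $s=\lfloor\sqrt k\rfloor$. An interval $[is,(i+1)s]\subseteq[0,n-1]$ is \emph{good} if the degrees of its vertices sum to at most $k/4$ in both $T$ and $T'$. All but $O(n/k)$ of these intervals are good.

\begin{lemma}\label{lem:fans}
With at most $\frac32n+O(n/s)$ flips in ${\cal F}_k(S)$, each of $T$ and $T'$ can be transformed into a triangulation in which, for every good interval $[u,u+s]$, the vertex $u$ is adjacent to $u+1,\dots,u+s$.
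\end{lemma}
\begin{proof}
We treat the good intervals one after another. Let $J=\{u+1,\dots,u+s-1\}$ be the interior of the current one, and let $Q$ be the polygon formed by the triangles with a vertex in $J$. The diagonals of $Q$ are exactly the diagonals of the triangulation that have an endpoint in $J$. As long as some triangle at $u$ in $Q$ has a diagonal of $Q$ opposite to $u$, we flip this diagonal. In the end $u$ is adjacent to all vertices of $Q$. The intervals treated earlier are not affected.

In this step every vertex other than $u$ gains at most one edge. A vertex of $Q$ outside $[u,u+s]$ also loses its edges to $J$, so its degree at the end of the step is no larger than before. The vertices of $J$ end with degree at most $3$. In particular, the degrees in $J$ have not grown before their step, so $Q$ has at most $k/4$ vertices. Hence an endpoint of a good interval never exceeds degree $k/4+k/4+2$, and no other vertex exceeds degree $(k-1)+1$.

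It remains to count the flips. At most $n$ of them remove an original diagonal. Any other flip removes an edge $uw$ that was created in the step for some interior $J$, where $w$ lies in a later interior $J'$. The vertex $w$ was then adjacent to $J$. It was so by an original edge, because every new edge is incident to an endpoint of an interval. Let $\nu(J',J)$ be the number of vertices of $J'$ with a neighbor in $J$ in the original triangulation. The number of additional flips is at most the sum of $\nu(J',J)$ over all pairs in which $J$ precedes $J'$.

Suppose that there are $e(J,J')>0$ original edges between $J$ and $J'$. They are the consecutive edges of a strip of triangles and thus form a connected graph. Therefore $\nu(J,J')+\nu(J',J)\le e(J,J')+1$. By planarity only $O(n/s)$ pairs have $e(J,J')>0$, and the numbers $e(J,J')$ sum to at most $n$. So the left-to-right order and the right-to-left order together need at most $n+O(n/s)$ additional flips. We use the better one.\qed
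\end{proof}

\begin{proof}[of Theorem~\ref{thm:three}]
We apply Lemmas~\ref{lem:slack} and~\ref{lem:fans} to both given triangulations, which takes $3n+O(n/\sqrt k)$ flips. The results agree inside all good intervals. Removing the interiors of these intervals leaves a polygon with $O(n/s+ns/k+s)=O(n/\sqrt k)$ vertices. We connect its two triangulations by Theorem~\ref{thm:linear}. If a vertex exceeds both its initial and its final degree during this last phase, then it has degree at most $7$ in the remaining polygon. Its total degree is then at most $7+2s\le k$.\qed
\end{proof}

\section{A lower bound for every degree bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $k\ge7$ be fixed and let $S$ be a set of $n$ points in convex position. Then $\diam{\cal F}_k(S)\ge(7/3-o(1))\,n$ as $n\to\infty$.
\end{theorem}

\noindent{\bfseries Proof Outline.}
We take two almost parallel zigzag triangulations and cut the convex hull into short segments. Each triangulation matches the segments in pairs. A potential function shows that separating a pair, or creating one, costs $3/2$ flips per vertex. This would give $3n$ flips in total. But a flip can count twice if a segment approaches its new partner before it has left the old one. We use the degree bound to show that this saves at most about $2n/3$ flips.

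\subsection{Segments and pairs}

Fix an integer $s\ge3$, let $E=(2sk)^8$, and fix a multiple $h\ge8$ of $4$. Let $n$ be large and $m=\lfloor (n-2)/(2s)\rfloor$. We read vertex labels modulo $n$. For $1\le i\le m$ let
\[
A_i=\{(i-1)s+1,\dots,is\},\qquad B_i=\{-x: x\in A_i\}.
\]
These sets, the set $\{0\}$, and the set of the at most $2s$ remaining vertices are the \emph{segments}.

Let $T=Z_0$ and $T'=Z_{-hs}$ be zigzag triangulations as defined at the end of Section~\ref{sec:linear}. Fix a path $T=X_0,X_1,\dots,X_\ell=T'$ in ${\cal F}_k(S)$. Two segments are \emph{adjacent at time $t$} if $X_t$ has an edge between them. Let $d_t$ be the distance in this graph of segments. We use three facts.
\begin{enumerate}
\item[(G1)] At any time, at most $E$ segments lie within distance $7$ of a given one. This is the only place where the degree bound is used.
\item[(G2)] A flip changes each distance by at most one, since the endpoints of the removed edge keep a common neighbor and flips are reversible.
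\item[(G3)] Two walks whose four end segments alternate around the convex hull share a segment, since edges do not cross.
\end{enumerate}

For $2h\le i\le m-2h$ we call $\sigma_i=\{A_i,B_i\}$ an \emph{initial pair} and $\sigma'_i=\{A_i,B_{i+h}\}$ a \emph{final pair}. As a graph on the segments, the pairs form disjoint paths. The two segments of an initial pair are joined in $T$ by a zigzag strip of $2s-2$ triangles, and have distance at least $4$ in $T'$. The same holds for final pairs with $T$ and $T'$ exchanged.

For an initial pair $\sigma$, let $t(\sigma)$ be the first time at which its segments have distance at least $4$. By (G2) the distance is then exactly $4$. For a final pair $\sigma'$, let $t(\sigma')$ be the last time at which its segments have distance at least $3$.

\subsection{Bounding the direct segments}

A segment $P$ is \emph{direct} if it lies in an initial pair $\sigma=\{P,Q\}$ and in a final pair $\sigma'=\{P,Q'\}$ with $t(\sigma')<t(\sigma)$. We then put $\theta(P)=t(\sigma)$. At this time
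\begin{equation}\label{eq:direct}
d_{\theta(P)}(P,Q)=4\qquad\text{and}\qquad d_{\theta(P)}(P,Q')\le2 .
\end{equation}

\begin{lemma}\label{lem:conflict}
After deleting $O(Em/h+E)$ segments from the set of direct segments, no remaining $A_i$ and $B_j$ satisfy $i\le j\le i+h$.
\end{lemma}
\begin{proof}
Let $A_i$ and $B_j$ be direct with $i<j<i+h$. If $\theta(A_i)\le\theta(B_j)$, then at time $\theta(A_i)$ there are walks of length at most $2$ from $A_i$ to $B_{i+h}$ and of length at most $4$ from $A_j$ to $B_j$. Otherwise, at time $\theta(B_j)$ there are walks of length at most $2$ from $B_j$ to $A_{j-h}$ and of length at most $4$ from $A_i$ to $B_i$. In both cases the walks meet by (G3). Hence $A_i$ and $B_j$ have distance at most $6$ at time $\theta(A_i)$ or at time $\theta(B_j)$.

It follows that there are no sets $I,J$ of $2E+1$ indices each, such that $A_i$ and $B_j$ are direct and $0<j-i<h$ for all $i\in I$ and $j\in J$. Indeed, (G1) accounts for at most $2E(2E+1)$ of the $(2E+1)^2$ combinations.

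Split the indices into groups of at most $h/4$ consecutive ones, using $\lceil 4m/h\rceil$ groups. In each group, delete the first $2E+1$ and the last $2E+1$ direct segments $A_i$, or all of them if there are not enough. Do the same for the direct segments $B_j$. Suppose that $A_i$ and $B_j$ remain and $i\le j\le i+h$. If $j-i\le h/2$, let $I$ consist of the deleted indices before $i$ in its group, and $J$ of those after $j$ in its group. Otherwise take those after $i$ and those before $j$. In both cases $I$ and $J$ are sets of the excluded kind.\qed
\end{proof}

We call the remaining direct segments \emph{special}, and we discard all pairs that contain a deleted segment. By Lemma~\ref{lem:conflict}, no pair consists of two special segments.

Next we cover the indices of the special segments $A_i$, greedily from the left, by disjoint \emph{windows} $[u,u+h)$ such that each $A_u$ is special. The \emph{time} of this window is $\theta=\theta(A_u)$. An index $j$ in the window is \emph{regular} if $d_\theta(A_u,B_j)>7$. By (G1), all but at most $E$ indices of a window are regular. For a regular index $j$ we have:
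\begin{itemize}
\item[$(*)$] At time $\theta$, every segment within distance $3$ of $B_j$ is a segment $B_{j'}$ with $j'$ in the same window.
\end{itemize}
To see this, note that by~\eqref{eq:direct} there is a walk from $B_u$ to $B_{u+h}$ that stays within distance $4$ of $A_u$. A walk of length at most $3$ from $B_j$ misses it, and so by (G3) it cannot leave $B_{u+1},\dots,B_{u+h-1}$.

A special segment $A_i$ is \emph{cheap} if both $i$ and $i+h$ are regular indices of windows. In this case we \emph{reset} $t(\sigma_i)$ to the time of the window of $i$, and $t(\sigma'_i)$ to the time of the window of $i+h$. The values $\theta(\cdot)$ are not changed.

We treat the special segments $B_j$ symmetrically, with a separate family of windows $(u-h,u]$ chosen from the right and with the letters $A$ and $B$ exchanged. Thus $B_j$ is cheap if $j$ and $j-h$ are regular, and then we reset $t(\sigma_j)$ and $t(\sigma'_{j-h})$ to the times of their respective windows. Special segments that are not cheap are \emph{expensive}.

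From now on $t(\sigma)$ denotes the time after these resets. An initial pair is \emph{active} during the flips from $X_0$ to $X_{t(\sigma)}$, and a final pair during the flips from $X_{t(\sigma)}$ to $X_\ell$. We write every pair as $\sigma=\{P,Q\}$ with $Q$ not special. Let $N_\sigma$ consist of $Q$ and the segments adjacent to $Q$ at time $t(\sigma)$.

\begin{lemma}\label{lem:props}
The pairs that were not discarded have the following properties.
\begin{enumerate}
\item[(a)] The segments of a pair $\sigma$ have distance at least $3$ at time $t(\sigma)$.
\item[(b)] If two pairs with a common segment are active during the same flip, then this segment is special.
\item[(c)] Let $P$ be special, with initial pair $\sigma=\{P,Q\}$ and final pair $\sigma'=\{P,Q'\}$. If $P$ is cheap, then $N_\sigma\cap N_{\sigma'}=\emptyset$. If $P$ is expensive, then $Q'\notin N_\sigma$.
\item[(d)] If $d$ segments are special and $e$ of them are expensive, then $d+e\le\frac43m+O(Em/h+E)$.
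\end{enumerate}
\end{lemma}
\begin{proof}
(a) This holds by definition for the original times, and by $(*)$ for the reset times.

(b) Suppose that a segment, say $B_j$, is not special and lies in an initial pair $\sigma$ and a final pair $\sigma'$, neither of them discarded. Then it is not direct, so originally $t(\sigma)\le t(\sigma')$. If one of the two times was reset, then $j$ is regular in a window with some time $\theta$. By $(*)$, both partners of $B_j$ have distance at least $4$ from it at time $\theta$. So the original times satisfy $t(\sigma)\le\theta\le t(\sigma')$. A reset replaces such a time by $\theta$ and preserves the inequality. Hence the two pairs are never active together.

(c) If $P$ is cheap, then by $(*)$ the sets $N_\sigma$ and $N_{\sigma'}$ lie in two different windows. If $P$ is expensive, then $t(\sigma)=\theta(P)$, and~\eqref{eq:direct} shows that $Q$ and $Q'$ have distance at least $2$ at this time.

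(d) Call an index $i\in\{1,\dots,m\}$ \emph{vacant} if neither $A_i$ nor $B_i$ is special. By Lemma~\ref{lem:conflict} there are exactly $f=m-d$ vacant indices. Let $A_i$ be expensive. Apart from $O(Em/h+E)$ cases caused by irregular indices, $i+h$ lies in no window of the first family. Then $A_{i+h}$ is not special, and neither is $B_{i+h}$ by Lemma~\ref{lem:conflict}. So $i+h$ is vacant. Symmetrically, $j-h$ is vacant for all but $O(Em/h+E)$ expensive segments $B_j$. Thus $e\le2f+O(Em/h+E)$. As also $e\le d$, we get
\[
d+e\le d+\tfrac13d+\tfrac23\cdot2f+O(Em/h+E)=\tfrac43m+O(Em/h+E).
\]
This proves (d).\qed
\end{proof}

\subsection{Counting flips with a potential}

Give a segment $U$ the weight $w(U)=\frac12$ if it is cheap, $w(U)=0$ if it is expensive, and $w(U)=1$ otherwise. Fix a pair $\sigma=\{P,Q\}$. Color the vertices of the segments in $N_\sigma$ black and all other vertices white. Then $Q$ is black and $P$ is white.

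For a triangulation $X$ and $U\in\sigma$, let $\lambda_U$ be the number of triangles with exactly two vertices in $U$ and a third vertex of the other color. Let $\alpha_\sigma$ be the number of diagonals between $P$ and $Q$ whose two opposite vertices have different colors. Define
\[
\Psi_\sigma(X)=w(P)\,\lambda_P+\lambda_Q+\tfrac12\alpha_\sigma .
\]
By Lemma~\ref{lem:props}(a), at time $t(\sigma)$ all neighbors of $P$ are white and all neighbors of $Q$ are black. Hence $\Psi_\sigma(X_{t(\sigma)})=0$. The zigzag strip between $P$ and $Q$ gives $\lambda_P,\lambda_Q\ge s-1$ and $\alpha_\sigma\ge2s-3$. So
\begin{equation}\label{eq:value}
\Psi_\sigma\ge(2+w(P))(s-2)
\end{equation}
holds in $T$ if $\sigma$ is initial, and in $T'$ if $\sigma$ is final.

\begin{lemma}\label{lem:potential}
For every flip, the absolute changes of $\Psi_\sigma$ over all active pairs $\sigma$ sum to at most $1$.
\end{lemma}
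\begin{proof}
Consider the four vertices of the flipped quadrilateral. Those in a common segment are consecutive on it. Therefore $\lambda_U$ can change, by at most one, only in two situations: $U$ contains exactly three of the vertices, or $U$ contains exactly two and the other two differ in color.

The contribution of an edge to $\alpha_\sigma$ can change only if the edge joins two of the four vertices and the other two differ in color. Indeed, if the other two have the same color, then a side of the quadrilateral keeps the colors of its opposite vertices, and a diagonal of the quadrilateral is not counted.

We distinguish cases by the distribution of the four vertices among the segments.

\smallskip\noindent{\bf Case 1: At least three vertices lie in a segment $U$.}
Only the terms $\lambda_U$ can change. If one pair at $U$ is active, the sum is at most $1$. If two are active, then $U$ is special by Lemma~\ref{lem:props}(b), and the sum is at most $2w(U)\le1$.

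\smallskip\noindent{\bf Case 2: Two vertices lie in $U$ and two in $U'$.}
Only $\alpha_\sigma$ for $\sigma=\{U,U'\}$ can change. The old and the new diagonal are both counted by $\alpha_\sigma$, and only two sides join $U$ and $U'$. So $\alpha_\sigma$ changes by at most $2$.

\smallskip\noindent{\bf Case 3: Two vertices lie in $U$, and the others, $x$ and $y$, lie in two further segments.}
Only pairs that contain $U$ are affected. For such a pair $\sigma$, the term $\lambda_U$ changes only if $x$ and $y$ differ in color. The term $\alpha_\sigma$ changes by at most $2$, and only if one of $x,y$ lies in the partner of $U$ and both have the same color. Thus $\Psi_\sigma$ changes by at most $1$.

Suppose that an initial pair $\sigma=\{U,Q\}$ and a final pair $\sigma'=\{U,Q'\}$ are both active, so that $U$ is special. If neither $\alpha_\sigma$ nor $\alpha_{\sigma'}$ changes, the sum is at most $2w(U)\le1$. Otherwise we use Lemma~\ref{lem:props}(c).

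Let $U$ be cheap and say that $\alpha_\sigma$ changes; the case of $\alpha_{\sigma'}$ is the same. Then $x$ and $y$ are both black for $\sigma$, hence both white for $\sigma'$, and $\Psi_{\sigma'}$ does not change.

Let $U$ be expensive. Then $\lambda_U$ has weight $0$. If both $\alpha_\sigma$ and $\alpha_{\sigma'}$ changed, then one of $x,y$ would lie in $Q'$ and be black for $\sigma$. This contradicts $Q'\notin N_\sigma$.

\smallskip\noindent{\bf Case 4: The vertices lie in four segments.}
Only pairs formed by two of these segments are affected, each by at most $\frac12$. Three such active pairs would form a path. Its two middle segments would be special by Lemma~\ref{lem:props}(b), and they would form a pair. This is impossible, so the sum is at most $1$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
While a pair $\sigma$ is active, $\Psi_\sigma$ moves between $0$ and the value in~\eqref{eq:value}. At least $2m-O(h+Em/h+E)$ pairs were not discarded. Compared with weight $1$, a cheap segment lowers the sum of the factors $2+w(P)$ by at most $1$, and an expensive segment by at most $2$. The total loss is at most $d+e$. Lemmas~\ref{lem:potential} and~\ref{lem:props}(d) now give
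\[
\ell\ \ge\ (s-2)\Big(6m-\tfrac43m-O(h+Em/h+E)\Big).
\]
Since $m=n/(2s)-O(1)$, it follows that
\[
\liminf_{n\to\infty}\frac{\diam{\cal F}_k(S)}{n}\ \ge\ \Big(1-\frac2s\Big)\Big(\frac73-O(E/h)\Big).
\]
The number $E$ does not depend on $h$. We let first $h$ and then $s$ tend to infinity.\qed
\end{proof}

\section{Conclusions and future work}\label{sec:conclusion}

For points in convex position, the flip graph ${\cal F}_k(S)$ has diameter $\Theta(n)$ for every $k\ge7$, and no violation of the degree bound is needed. This settles the order of growth left open in~\cite{AHO}.

We have not determined the leading constant. For fixed $k$ and $n\to\infty$, Theorems~\ref{thm:three} and~\ref{thm:lower} place it between $7/3$ and $3+O(k^{-1/2})$. Does it converge as $k$ grows, and is the limit $7/3$? For spanning trees, the leading constant is governed by acyclic subsets of conflict graphs~\cite{BKUV}, and it would be interesting to have a similar description here. For $k=7$, our upper bound has a large constant that we did not try to optimize.

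\end{document}
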